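# A short proof of spectral and Schrödinger restriction estimates on unbounded manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the four main theorems of Z. Zhang's *Spectral and Schrödinger estimates restricted to submanifolds*. On asymptotically hyperbolic surfaces, an energy identity bounds the mass of a spectral cluster within distance $\log\lambda$ of a nontrapped geodesic. Finite propagation speed then converts logarithmic-scale estimates into estimates for arbitrarily thin windows and for all times. No auxiliary surfaces or microlocal gluing are needed. The proof also gives the endpoint $q=2$ of the thin-window estimate.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ with bounded geometry: the injectivity radius is positive, and the curvature and each of its covariant derivatives are bounded. Put $P=\sqrt{-\Delta}$ and $U(t)=e^{it\Delta}$. We write $R$ for restriction to the submanifold or curve under discussion.

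A submanifold $\Sigma$ is *uniformly embedded* if there is $\varpi>0$ with the following property. In normal coordinates at any $x\in\Sigma$, the set $\Sigma\cap B(x,\varpi)$ is a single graph over a neighbourhood of $0$ in $T_x\Sigma$, with bounds on each derivative that are independent of $x$.

**Theorem 1.** *Let $M$ have nonpositive curvature, and let $\Sigma$ be uniformly embedded of dimension $0\le k\le n-1$. Put $q_0=\frac{2n}{n-1}$ if $k=n-1$, and $q_0=2$ otherwise. For $q_0<q\le\infty$ and $\lambda\ge2$,*
$$\|R\,\mathbf 1_{[\lambda,\lambda+1/\log\lambda]}(P)\|_{L^2(M)\to L^q(\Sigma)}\lesssim\lambda^{\mu(q)}(\log\lambda)^{-1/2},\qquad \mu(q)=\tfrac{n-1}2-\tfrac kq .$$

Geodesics $\gamma:I\to M$ have unit speed, and $L^q(\gamma)$ means $L^q(I)$. We say that $\gamma$ has *multiplicity at most $A$* if it spends total time at most $A$ in every unit ball. A compact segment has multiplicity at most its length. Put $\mu_\gamma(q)=\max(\frac14,\frac12-\frac1q)$.

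**Theorem 2.** *Let $M$ be a surface with curvature in $[-b^2,-a^2]$, where $a>0$, and let $\gamma$ have multiplicity at most $A$. The following hold with constants that depend on $\gamma$ only through $A$.*

*(a) For $2\le q\le\infty$ and $\lambda\ge2$,*
$$\|R\,\mathbf 1_{[\lambda,\lambda+1/\log\lambda]}(P)\|_{L^2(M)\to L^q(\gamma)}\lesssim\lambda^{\mu_\gamma(q)}(\log\lambda)^{-1/2}.$$

*(b) For $\beta\in C_c^\infty((\frac12,2))$, some $c_0>0$ and all large $\lambda$,*
$$\|RU(t)\beta(P/\lambda)f\|_{L^3([0,c_0\lambda^{-1}\log\lambda]\times\gamma)}\lesssim\|f\|_2 .$$

An *even asymptotically hyperbolic surface* is the interior of a compact surface with boundary, with metric $x^{-2}(dx^2+g_1(x^2))$ near the boundary $\{x=0\}$. Here $g_1$ is a smooth family of boundary metrics. A complete geodesic is *nontrapped* if it leaves every compact set in both directions. The threshold $\frac14$ is *regular* if it is not a pole of the continued resolvent. Let $\Pi_{\rm ac}$ be the projection onto the absolutely continuous subspace of $-\Delta$, whose spectrum there is $[\frac14,\infty)$.

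**Theorem 3.** *Let $M$ be an even asymptotically hyperbolic surface of negative curvature. Let $\gamma$ be a compact geodesic segment or a complete nontrapped geodesic.*

*(a) For $2\le q\le\infty$, $\lambda\ge1$ and $0<\eta\le1$,*
$$\|R\,\mathbf 1_{[\lambda,\lambda+\eta]}(P)\|_{L^2(M)\to L^q(\gamma)}\lesssim\lambda^{\mu_\gamma(q)}\eta^{1/2}.$$

*(b) We have*
$$\|RU(t)\mathbf 1_{[1,\infty)}(P)f\|_{L^3(\mathbb R\times\gamma)}\lesssim\|f\|_2.$$
*If the threshold is regular, $\mathbf 1_{[1,\infty)}(P)$ may be replaced by $\Pi_{\rm ac}$.*

### Previous results

On compact manifolds, unit-window restriction bounds are due to Burq, Gérard and Tzvetkov [BGT]. Chen [Ch] proved the compact case of Theorem 1, and Blair [Bl] obtained a logarithmic gain at the critical exponent for geodesics. Tacy [Tac] gives Theorem 2(b) for times $O(\lambda^{-1})$.

Apart from the extensions stated below, the three theorems are due to Zhang [Z]. Our Theorems 1, 3(a), 2(b) and 3(b) contain, in that order, Theorems 1, 2, 3 and 4 of [Z].

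The proofs in [Z] are the only ones I know. They follow the gluing method of Huang, Sogge, Tao and Zhang [HSTZ], as do the later papers [W, Z2] on related problems. They use:

- auxiliary simply connected surfaces and their Chen–Hassell spectral measures [CH];
- lossless exterior resolvent bounds and two half-localized resolvent estimates;
- the ambient $L^\infty$ theorem of [HSTZ] and the Christ–Kiselev lemma;
- Blair's finite-type oscillatory estimate and a semiclassical Schrödinger parametrix.

### What is new

We use none of the tools in that list. The main new step is Proposition 6: a normalized function with spectrum in a window of width $\eta$ at $\lambda$ has mass $O(\eta\log\lambda)$ in the entire $\log\lambda$-neighbourhood $N$ of $\gamma$.

To see why this suffices, let $\Pi$ project onto such a window with $\eta\le1/\log\lambda$. Let $m(P)$ be a smooth logarithmic window with propagation radius at most $\log\lambda$. Then
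$$R\,\Pi=\big(R\,m(P)\big)\,\big(\mathbf 1_N\Pi\big)\,\big(m(P)^{-1}\Pi\big).$$
The three factors have norms $\lesssim\lambda^{\mu_\gamma(q)}(\log\lambda)^{-1/2}$, $(\eta\log\lambda)^{1/2}$ and $1$. The logarithms cancel.

The second simplification is Lemma 5. This elementary bound for one Bessel kernel handles the distant terms in both parts of Theorem 2. For Theorem 1 we keep the classical local/global scheme [HT, Ch], arranged so that no endpoint estimate or decomposition into unit bands is needed.

The argument gives two extensions of [Z]: Theorem 2 allows infinite geodesics, and Theorem 3(a) includes $q=2$.

Besides textbook analysis, we use two results that [Z] also uses. One is the Hadamard parametrix, stated in §2. The other is the $L^2$ resolvent bound between fixed compactly supported cutoffs, stated in §5.

## 2. Preliminaries

Fix a small $\delta>0$, less than a tenth of both $1$ and the injectivity radius. In §3 it is also small in terms of $\Sigma$. Unless stated otherwise, $\lambda$ is large and $T=c\log\lambda$. The small constant $c\in(0,1)$ is chosen last, and the constants $C$ in factors $e^{CT}$ do not depend on it.

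For a multiplier $m\ge0$, the $TT^*$ identity reads
$$[m]_q:=\|Rm(P)R^*\|_{q'\to q}=\|Rm(P)^{1/2}\|_{2\to q}^2 .$$
This quantity is monotone and subadditive in $m$.

For an even Schwartz function $m$, the kernel of $m(\sqrt{-\Delta_{\mathbb R^n}})$ at distance $d$ is
$$K[m](d)=\int_0^\infty\mathcal J(\nu d)\,m(\nu)\,\nu^{n-1}d\nu,\qquad \mathcal J(z)=(2\pi)^{-n}\int_{S^{n-1}}e^{iz\omega_1}d\omega .$$
The function $\mathcal J$ is bounded. For $z\gtrsim1$ it equals $\sum_\pm e^{\pm iz}\mathcal J_\pm(z)$, where the $\mathcal J_\pm$ are classical symbols of order $-\frac{n-1}2$. Put $m^{[j]}=(-\frac1{2\nu}\partial_\nu)^jm$, which is again even and Schwartz.

**The Hadamard parametrix.** Let $M$ have nonpositive curvature and universal cover $\widetilde M$. Let $m$ be even and Schwartz, with $\operatorname{supp}\widehat m\subset[-T,T]$ for some $T>0$. By finite propagation speed, the kernels of $m(P)$ and $m(\widetilde P)$ vanish at distances greater than $T$, and
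$$m(P)(x,y)=\sum_{\tilde y\text{ a lift of }y}m(\widetilde P)(\tilde x,\tilde y).\tag{1}$$
By volume comparison, the sum has $O(e^{CT})$ nonzero terms.

Integrating the Hadamard parametrix for $\cos t\widetilde P$ against $\widehat m$ gives, with $d=d(x,y)$ and a fixed $j_0$,
$$m(\widetilde P)(x,y)=\sum_{j=0}^{j_0}w_j(x,y)\,K[m^{[j]}](d)+O\big(e^{CT}\|\widehat m\|_1\big).\tag{2}$$
The $w_j$ are smooth and invariant under deck transformations. They and each of their derivatives are $O(e^{Cd})$. The coefficient $w_0\le1$ is the inverse square root of the volume density in normal coordinates.

See [Bé], [So, §§2.4, 3.6] and [Ke, §3, Appendix B], and [HSTZ] for bounded geometry. Compactness plays no role. The bounds on $w_j$ follow from the transport equations, Gronwall's inequality and $\|(d\exp)^{-1}\|\le1$. The remainder is bounded by the energy inequality and the uniform Sobolev inequality.

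**A smooth window.** Take a real even Schwartz function $\zeta\ne0$ with $\operatorname{supp}\widehat\zeta\subset[-\frac12,\frac12]$. Then $\rho(x)=\int_x^\infty y\zeta(y)^2dy$ is even, Schwartz, positive and decreasing in $|x|$, and $\operatorname{supp}\widehat\rho\subset[-1,1]$. For $\lambda\ge2$ and $\delta/2\le T\le\log\lambda$, put
$$m_T(\nu)=\rho(T(\nu-\lambda))+\rho(T(\nu+\lambda)).$$
This function decreases in $T$ and is at least $\rho(1)$ on $[\lambda,\lambda+1/T]$. Its Fourier transform is supported in $[-T,T]$ and has $L^1$ norm $O(1)$. For $\kappa\ge0$,
$$\int_0^\infty|m_T^{[j]}(\nu)|\,\nu^\kappa\,d\nu\lesssim\frac{\lambda^\kappa}{T}\Big(\frac T\lambda\Big)^j.\tag{3}$$
Indeed, for $\nu\ge\lambda/2$ we have $|m_T^{[j]}|\lesssim(T/\lambda)^j(1+T|\nu-\lambda|)^{-l}$ for every $l$. For $|\nu|\le\lambda/2$, all derivatives of the even function $m_T$ are $O(\lambda^{-\infty})$.

## 3. Proof of Theorem 1

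The following lemma is the dyadic argument of [BGT], away from the endpoints.

**Lemma 4.** *Let $\alpha\in C^\infty(M\times M)$ have bounded derivatives and be supported in $d\le\delta$. For $q>q_0$ and $\nu>0$, the kernel $\alpha(x,y)\mathcal J(\nu d(x,y))$ has $L^{q'}(\Sigma)\to L^q(\Sigma)$ norm $O(\nu^{-2k/q})$.*

*Proof.* Insert a smooth dyadic partition in $\nu d$. Balls of radius $s\le\delta$ meet $\Sigma$ in measure $O(s^k)$, so Young's inequality handles the piece $d\le2/\nu$. If $k=0$, there are no other pieces.

Consider a piece with $d\asymp s$, where $1/\nu\le s\lesssim\delta$. Its kernel is $O((\nu s)^{-(n-1)/2})$. We claim that its $L^2$ operator norm is
$$\lesssim(\nu s)^{-(n-1)/2}\,s^k\,(\nu s)^{-(k-1)/2}.$$

By bounded overlap, it suffices to work in graph coordinates on one ball of radius $O(s)$. There $d^2=\langle G(z,z')(z-z'),z-z'\rangle$, with $G$ uniformly smooth and $G(0,0)=\mathrm{Id}$. Rescale by $s$. The measure contributes $s^k$, and the amplitude becomes $(\nu s)^{-(n-1)/2}$ times a uniformly smooth function. The phase becomes $\pm\nu s\,\Phi$, where $\Phi=|z-z'|+O(s)$ with all derivatives on $|z-z'|\asymp1$.

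After a finite partition of unity, we may assume that $\omega=(z-z')/|z-z'|$ satisfies $|\omega_1|\gtrsim1$. The mixed Hessian of $|z-z'|$ in the other $k-1$ variables has determinant $\pm\omega_1^2|z-z'|^{1-k}$. For small $\delta$, that of $\Phi$ is therefore uniformly nondegenerate. Hörmander's theorem [Hö] gives the $L^2$ bound $O(\Lambda^{-l/2})$ for an oscillatory operator in $l$ variables with frequency $\Lambda$ and nondegenerate mixed Hessian. Apply it with $z_1,z_1'$ frozen, and then integrate in these two variables. This proves the claim.

By interpolation, the piece has $L^{q'}\to L^q$ norm
$$\lesssim\nu^{-2k/q}(\nu s)^{(k+1)/q-(n-1)/2}.$$
The last exponent is negative for $q>q_0$, so the pieces sum. ∎

Take a smooth $\chi$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. On $\Sigma\times\Sigma$, write $m_T(P)=H_T+G_T$, where
$$H_T(x,y)=\chi(d)\sum_jw_j(x,y)K[m_T^{[j]}](d)$$
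and $w_j$ is evaluated at the nearest lifts. Lemma 4 and (3) give, for every $p>q_0$,
$$\|H_T\|_{p'\to p}\lesssim\lambda^{2\mu(p)}/T.\tag{4}$$

First take $T=\delta/2$. By (1) and (2), $G_{\delta/2}$ is bounded and supported in $d\le\delta$. Hence $[m_{\delta/2}]_p\lesssim\lambda^{2\mu(p)}$ for all $\lambda\ge2$. This already proves the theorem for bounded $\lambda$.

Now take $T=c\log\lambda$ and fix $p\in(q_0,q)$. Since $0\le m_T\le m_{\delta/2}$, the last bound and (4) give
$$\|G_T\|_{p'\to p}\lesssim\lambda^{2\mu(p)}.$$
Every term of $G_T$ in (1) and (2) is either a remainder or has distance at least $\delta/2$. The decay of $\mathcal J$ and (3) therefore give, for small $c$,
$$\|G_T\|_{1\to\infty}\lesssim\lambda^{(n-1)/2}e^{CT}\le\lambda^{2\mu(\infty)-1/4}.$$
Since $\mu$ is affine in $1/q$, interpolation yields
$$\|G_T\|_{q'\to q}\lesssim\lambda^{2\mu(q)-(1-p/q)/4}.$$
Together with (4), this gives $[m_T]_q\lesssim\lambda^{2\mu(q)}/T$. Theorem 1 follows because $m_T\gtrsim1$ on the window. ∎

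## 4. Proof of Theorem 2

Cut $\gamma$ into segments with lengths in $[\delta/2,\delta]$, leaving it whole if it is shorter. Each segment comes within distance $1$ of only $O_A(1)$ others. Let $N_1$ be the unit neighbourhood of $\gamma$. Interior elliptic regularity, the embedding $H^2\subset L^\infty$ and bounded overlap give the trace bound
$$\|Ru\|_{L^q(\gamma)}\lesssim\|u\|_{L^2(N_1)}+\|\Delta u\|_{L^2(N_1)},\qquad2\le q\le\infty.\tag{5}$$
This proves (a) for bounded $\lambda$.

Divide the segments into $O_A(1)$ families, each $\delta$-separated. It suffices to treat one family. All lifts of its segments to $\widetilde M$ are then $\delta$-separated as well.

Let $H$ be a Hermitian operator on this family, obtained as in (1) from a kernel supported in $d\le T$. For lifted segments $\sigma,\sigma'$, let $H_{\sigma\sigma'}$ be the corresponding block of the lifted kernel. Then
$$\|H\|_{q'\to q}\le\sup_\sigma\sum_{\sigma':\,d(\sigma,\sigma')\le T}\|H_{\sigma\sigma'}\|_{q'\to q}.\tag{6}$$
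This is Schur's test for the symmetric matrix of block norms, combined with $\ell^{q'}\subset\ell^2\subset\ell^q$. It also holds with an additional time variable. The sum has $O(e^{CT})$ terms.

### One Bessel kernel

Fix $\sigma$. Call $\sigma'\ne\sigma$ *near* if it comes within distance $1$ of the complete geodesic containing $\sigma$, and *far* otherwise. This is the tube decomposition of [BS, Bl]. Put $D=d(\sigma,\sigma')$. Let $B_\nu:L^2(\sigma')\to L^2(\sigma)$ have kernel $w_0(x,y)\mathcal J(\nu d(x,y))$.

**Lemma 5.** *For $\nu>0$, the kernel of $B_\nu$ is $O(\nu^{-1/2}e^{-aD/2})$. If $\sigma'$ is far, then*
$$\|B_\nu\|\lesssim\nu^{-1/2-1/12}e^{CD}.$$

*Proof.* In polar coordinates about any point, the metric is $d\varrho^2+Y^2d\theta^2$, where
$$a^{-1}\sinh a\varrho\le Y\le b^{-1}\sinh b\varrho,\qquad w_0=(\varrho/Y)^{1/2}.$$
This gives the first assertion, and also the second when $\nu\le1$.

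Let $\sigma'$ be far and $\nu\ge1$. Cut $\sigma'$ into $O(1/\ell)$ intervals $I_i$ of length at most $\ell=\nu^{-2/3}$, and choose $u_i\in I_i$. Let $(\varrho(s),\theta(s))$ be the polar coordinates of $\sigma(s)$ about $y=\sigma'(u_i)$, with $\theta$ measured from the direction of $\sigma'$.

The map $s\mapsto\theta(s)\in S^1$ is injective, because $y$ is not on the geodesic containing $\sigma$. Let $\alpha\in[0,\pi/2]$ be the angle at $\sigma(s)$ between that geodesic and the segment to $y$. Two geodesic segments of length $\varrho$ that leave a point at angle $\alpha$ end within distance $\alpha b^{-1}\sinh b\varrho$ of each other. Since $\sigma'$ is far, this quantity is at least $1$. Hence
$$|\theta'(s)|=Y^{-1}\sin\alpha\gtrsim e^{-2bD}.\tag{7}$$

For $u\in I_i$, the first variation formula and Hessian comparison give
$$d(\sigma(s),\sigma'(u))=\varrho(s)-(u-u_i)\cos\theta(s)+O(\ell^2).$$
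Use $\mathcal J(z)=\sum_\pm c_\pm z^{-1/2}e^{\pm iz}+O(z^{-3/2})$, and freeze the amplitude at $u=u_i$. Since $\nu\ell^2=\nu^{-1/3}$, the kernel of $\nu^{1/2}B_\nu$ on $\sigma\times I_i$ is
$$\sum_\pm A_{i,\pm}(s)\,e^{\mp i\nu u\cos\theta(s)}+O(e^{CD}\nu^{-1/3}),\qquad|A_{i,\pm}|\lesssim1 .$$
The error is uniform on $\sigma\times\sigma'$, so its operator norm is $O(e^{CD}\nu^{-1/3})$.

For the main term, put $F_i(\theta)=\int_{I_i}e^{\mp i\nu u\cos\theta}f(u)\,du$. Schur's test and $|\mathcal J(z)|\lesssim|z|^{-1/2}$ give
$$\int_{S^1}|F_i|^2d\theta=4\pi^2\iint_{I_i\times I_i}\mathcal J(\nu(u-u'))f(u)\overline{f(u')}\,du\,du'\lesssim(\ell/\nu)^{1/2}\|f\|_{L^2(I_i)}^2 .$$
Change variables using (7), and sum over $i$ by Cauchy–Schwarz. The main term has norm
$$\lesssim e^{bD}\ell^{-1/2}(\ell/\nu)^{1/4}=e^{bD}\nu^{-1/12}.\qquad∎$$

Put $\omega(\sigma')=e^{-aD/2}$ for near segments, and $\omega(\sigma')=\lambda^{-1/12}e^{CD}$ for far ones. A near segment with $D\in[l,l+1]$ meets one of two balls of radius $5$ centred on the geodesic containing $\sigma$. There are therefore $O(1)$ of them for each $l$. Thus, for small $c$,
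$$\sum_{\sigma'\ne\sigma,\ D\le T}\omega(\sigma')^\kappa\lesssim1+\lambda^{-1/24}e^{CT}\lesssim1,\qquad\tfrac12\le\kappa\le1.\tag{8}$$

### Proof of (a)

We show that
$$[m_T]_q\lesssim\lambda^{2\mu_\gamma(q)}/T.\tag{9}$$
By interpolation, it suffices to take $q=2,4,\infty$. By (2) and (3), the blocks in (6) have kernel
$$w_0K[m_T](d)+O(e^{CT}).$$
The errors sum to $O(e^{CT})$, which is $O(\lambda^{1/2}/T)$ for small $c$.

On the diagonal block, the main term is $\lesssim T^{-1}\min(\lambda,\lambda^{1/2}|s-u|^{-1/2})$. This gives the required bound directly for $q=\infty$, by Schur's test for $q=2$, and by the Hardy–Littlewood–Sobolev inequality for $q=4$.

On any other block, the main term is $\int_0^\infty m_T(\nu)B_\nu\,\nu\,d\nu$. By Lemma 5 and (3), its kernel is $O(\lambda^{1/2}/T)$ and its $L^2$ norm is $O(\omega(\sigma')\lambda^{1/2}/T)$. Its $L^{q'}\to L^q$ norm is thus
$$\lesssim\omega(\sigma')^{2/q}\lambda^{1/2}/T.$$
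For $q=2,4$, sum using (8). For $q=\infty$, the sum is $\lesssim e^{CT}\lambda^{1/2}/T\le\lambda/T$. ∎

### Proof of (b)

Put $\tau=T/(16\lambda)$. For an even $\psi\in C_c^\infty(\{\frac12<|\nu|<2\})$ and $|t|\le\tau$, let
$$S_t(\nu)=e^{-it\nu^2}\psi(\nu/\lambda).$$
Take a real even $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and write
$$S_t=S_t^\flat+e_t,\qquad\widehat{S_t^\flat}(v)=\chi(v/T)\widehat{S_t}(v).\tag{10}$$
For $|v|\ge T/2$, the phase $v\nu+t\nu^2$ has derivative at least $|v|/2$ in absolute value on the support of $S_t$. Integration by parts shows that $e_t=O(\lambda^{-\infty})$ in every Schwartz seminorm.

Take $\psi(\nu)=|\beta(|\nu|)|^2$. By $TT^*$, we must show that the kernel $RS_{t-t'}(P)R^*$ is bounded from $L^{3/2}$ to $L^3$ on $[0,\tau]\times\gamma$. By (5), we may replace $S$ with $S^\flat$. Then (6) applies.

The Euclidean dispersive estimate and the trivial bound give $|K[S_t]|\lesssim(|t|+\lambda^{-2})^{-1}$. Each application of $\frac1{2\nu}\partial_\nu$ preserves the form of $S_t$ and produces a factor $t$ or $\lambda^{-2}$. Hence $K[S_t^{[j]}]=O(1)$ for $j\ge1$. Also,
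$$\|\widehat{S_t}\|_1\lesssim\|S_t\|_2^{1/2}\|S_t'\|_2^{1/2}\lesssim(\lambda T)^{1/2}.$$
By (2), the blocks in (6) therefore have kernel
$$w_0K[S_{t-t'}](d)+O(\lambda^{1/2}e^{CT}).$$
The errors have total $L^{3/2}\to L^3$ norm $\lesssim\lambda^{1/2}e^{CT}\tau^{2/3}$, which is $O(1)$ for small $c$. We bound the main terms as convolutions on the whole time axis.

*The diagonal block.* Expand a smooth compactly supported extension of $w_0(\sigma(s),\sigma(u))$ in an absolutely convergent Fourier series. Each term only modulates the input and output, so we may drop $w_0$. What remains is the Euclidean case of Tacy's estimate.

The kernel $K[S_t](|s-u|)$ is $O(|t|^{-1})$. Its Fourier multiplier in $s$ is
$$\frac1{2\pi}\int e^{-it|\xi|^2}\psi(|\xi|/\lambda)\,d\xi_2=O(|t|^{-1/2}),$$
by van der Corput's lemma. By interpolation, its $L^{3/2}\to L^3$ norm is $O(|t|^{-2/3})$. The Hardy–Littlewood–Sobolev inequality in $t$ bounds the block by $O(1)$.

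*The other blocks.* For $d\ge\delta$ and all real $t$, we have $K[S_t](d)=O(\lambda)$. If $|t|\ge\delta/(8\lambda)$, this is the dispersive estimate. Otherwise the phase $d\xi_1-t|\xi|^2$ has $\xi_1$-derivative at least $d/2$, and one integration by parts suffices.

As in [Z], we obtain the $L^2$ bound by a Fourier transform in time. We have
$$K[S_t](d)=\tfrac12\int_0^\infty e^{-itE}\,\psi(\sqrt E/\lambda)\,\mathcal J(\sqrt E\,d)\,dE .$$
So the block has the operator-valued multiplier $\pi\psi(\sqrt E/\lambda)B_{\sqrt E}$. By Plancherel and Lemma 5, its $L^2$ norm is $O(\lambda^{-1/2}\omega(\sigma'))$. Its $L^{3/2}\to L^3$ norm is therefore
$$\lesssim\lambda^{1/3}\big(\lambda^{-1/2}\omega(\sigma')\big)^{2/3}=\omega(\sigma')^{2/3}.$$
Summing with (8) proves (b), with $c_0=c/16$. ∎

## 5. Mass in a logarithmic neighbourhood

Let $M$ and $\gamma$ be as in Theorem 3. Then $M$ has bounded geometry and pinched negative curvature. From now on, $\lambda$ ranges over $[1,\infty)$, or over $[\frac12,\infty)$ if the threshold is regular. Put
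$$L=5+\log\lambda\ge4,\qquad N=\{x:d(x,\gamma)\le L\}.$$
For $0<\varepsilon\le1$, put
$$\Pi=\mathbf 1_{[\lambda^2,\lambda^2+\varepsilon]}(-\Delta),\qquad X=\varepsilon L/\lambda .$$

**The resolvent input.** For $\chi\in C_c^\infty(M)$, the cutoff resolvent $\chi(-\Delta-\frac14-\kappa^2)^{-1}\chi$ continues meromorphically across the real axis. It has no real poles except possibly $\kappa=0$ [MM, Ma]. Tao [Tao], extending Bourgain and Dyatlov [BD], proved that its $L^2$ norm is $O(|\kappa|^{-1}\log|\kappa|)$ for large real $\kappa$. Stone's formula therefore gives
$$\|\mathbf 1_\Omega\Pi\|_{2\to2}^2\lesssim_\Omega X\qquad\text{for each fixed compact }\Omega\subset M.\tag{11}$$

We extend this to the set $N$, which grows with $\lambda$ and may be unbounded.

**Proposition 6.** $\|\mathbf 1_N\Pi\|_{2\to2}^2\lesssim X$.

### The ends

On each of the finitely many ends, put $r=-\log x$ and let $\theta$ be arclength for $g_1(0)$. The metric is
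$$dr^2+W^2d\theta^2,\qquad W=e^r(1+O(e^{-r})),\qquad r\ge r_0,$$
and the error bound persists under differentiation. Put $h=W^{-2}$, and take $r_0>0$ so large that $-h_r\ge h$. Extend $r$ to the rest of $M$ by the constant $r_0$.

Along a geodesic in an end, $\ddot r=(W_r/W)(1-\dot r^2)\ge0$ and $|\dot\theta|\le1/W$. On an escaping tail, $\dot r$ is thus eventually bounded below by a positive constant. It follows that $\gamma$ has finite multiplicity, so §4 applies to it. It also follows that on the two tails $|\theta-\theta_\pm|\lesssim e^{-r}$, for some limits $\theta_\pm$.

A path of length at most $L$ starting at height $r\ge r_0+L$ changes $\theta$ by $O(Le^{L-r})$. Hence
$$N\subset\{r\le L+C\}\cup\bigcup_\pm\{|\theta-\theta_\pm|\le Ce^{2L-r}\},\tag{12}$$
where each of the last two sets lies in the end containing that tail. For compact $\gamma$, only the first set is needed.

### Proof of Proposition 6

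Let $u=\Pi u$ with $\|u\|_2=1$. Then $u\in H^2(M)$, $\|\nabla u\|_2\lesssim\lambda$ and $\|(\Delta+\lambda^2)u\|_2\le\varepsilon$. We use two elementary facts.

First, on unit balls $B$ and for $j\le2$, interior elliptic estimates give
$$\|\nabla^ju\|_{L^2(B)}\lesssim\lambda^j\big(\|u\|_{L^2(2B)}+\|\lambda^{-2}\Delta u\|_{L^2(2B)}\big).\tag{13}$$
The function $\lambda^{-2}\Delta u$ is also in the range of $\Pi$, with norm $O(1)$. So (11) gives $\int_\Omega|\nabla^ju|^2\lesssim_\Omega\lambda^{2j}X$.

Second, for $\kappa$ in a compact subset of $(0,\infty)$,
$$\int_0^\infty e^{-\kappa s}|y|^2ds\lesssim\int_0^\infty e^{-\kappa s}|y'|^2ds+\int_0^1|y|^2ds.\tag{14}$$
This follows by integrating $(e^{-\kappa s}|y|^2)'$ and applying Cauchy–Schwarz. We need it only when $\lambda\le1$.

Fix an end, and put $v=W^{1/2}u$ and $E=\lambda^2-\frac14\ge0$. On the end, integrals are taken with respect to $dr\,d\theta$. Conjugating the Laplacian gives
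$$-v_{rr}-(hv_\theta)_\theta-Ev=F+Qv,\qquad\|F\|_2\le\varepsilon,\qquad Q=O(e^{-r}).$$
Let $\varphi(r)$ be bounded and Lipschitz, with $\varphi(r_0)=0$. Multiply by $2\varphi\bar v_r$, take real parts and integrate by parts:
$$\int\varphi'\big(|v_r|^2+E|v|^2\big)-(\varphi h)_r|v_\theta|^2=2\operatorname{Re}\int(F+Qv)\,\varphi\,\bar v_r.\tag{15}$$
There is no boundary term at infinity because $u\in H^2$. This is a Rellich–Morawetz identity of the kind used in [CV].

**Step 1: a radial weight.** We prove that
$$\int_Me^{-r/L}|\nabla^ju|^2\lesssim\lambda^{2j}X,\qquad j\le2.\tag{16}$$
Take $\varphi=1-e^{-(r-r_0)/L}$ in (15), and put
$$\mathcal E=\int\varphi'(|v_r|^2+\lambda^2|v|^2).$$

We have $-(\varphi h)_r\ge(\varphi-\varphi')h$. This is nonnegative for $r\ge r_0+1$, and at least $-h/L$ elsewhere. The negative part of the angular term is therefore $O(\lambda^2X/L)=O(\varepsilon\lambda)$.

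The term containing $F$ is also $O(\varepsilon\lambda)$. Since $\varphi\le(r-r_0)/L$ and $L\ge4$, we have $\varphi|Q|\lesssim e^{-r/2}\varphi'$.

For $\lambda\ge1$ we have $E\asymp\lambda^2$. For $\lambda\le1$, (14) and (11) let us replace $E$ by $\lambda^2$. In both cases,
$$\mathcal E\lesssim\varepsilon\lambda+\int e^{-r/2}\varphi'|v||v_r| .$$
The part of the last integral with $r\ge r_1$ is $O(e^{-r_1/2}\mathcal E)$, and we absorb it by fixing $r_1$ large. By (11) and (13), the remaining part is $O(\lambda X/L)=O(\varepsilon)$.

Thus $\mathcal E\lesssim\varepsilon\lambda$. Since $\varphi'\asymp L^{-1}e^{-r/L}$, this and (11) prove (16) for $j=0$. The cases $j=1,2$ follow from (13).

By (16), the region $r\le3L+C$ has mass $O(X)$. It remains to treat the two shrinking sectors in (12) beyond that region.

**Step 2: separation of variables.** Take a smooth $\chi$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $z=\chi((r-r_0)/L)\,v$, extended by zero to all real $r$. Then
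$$-z_{rr}-e^{-2r}z_{\theta\theta}-Ez=\chi F+G,$$
where
$$G=-2L^{-1}\chi'v_r-L^{-2}\chi''v+\chi\big(Qv+((h-e^{-2r})v_\theta)_\theta\big).$$
The first two terms of $G$ are supported in $r\le r_0+3L$. The last is bounded by $Ce^{-r}W^{1/2}\sum_{j\le2}|\nabla^ju|$. It is supported in $r\ge2L$, where $e^{-r}\lesssim\lambda^{-2}e^{-r/L}$. So (16) gives
$$\|e^{r/(2L)}G\|_2\lesssim L^{-1}\lambda X^{1/2},\qquad\|e^{-r/(2L)}z_r\|_2\lesssim\lambda X^{1/2}.$$
Since also $\|F\|_2\|z_r\|_2\lesssim\varepsilon\lambda$, we obtain
$$\int\|\chi F+G\|_{L^2_\theta}\,\|z_r\|_{L^2_\theta}\,dr\lesssim\varepsilon\lambda.\tag{17}$$

Expand $z=\sum_kz_k(r)e^{ik\theta}$ over the frequencies of the boundary circle. For $k\ne0$, use the variable $s=r-\log|k|$. Every such mode then has the same operator:
$$-z_k''+e^{-2s}z_k-Ez_k=(\chi F+G)_k .$$
Multiply by $2\varphi\bar z_k'$, now with $\varphi=2+\tanh(s/L)$. Since $-(\varphi e^{-2s})'\ge e^{-2s}$, the computation in (15) gives
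$$\int\varphi'\big(|z_k'|^2+E|z_k|^2\big)+e^{-2s}|z_k|^2\le6\int|(\chi F+G)_k|\,|z_k'| .$$
We may again replace $E$ by $\lambda^2$ at the cost of a constant. For $\lambda\le1$, this uses (14) on both half-lines, with $e^{-2s}|z_k|^2$ supplying the local term. Summing in $k$ by Parseval and (17), we get
$$\sum_{k\ne0}\int\Big(\operatorname{sech}^2(s/L)+\lambda^{-2}e^{-2s}\Big)|z_k|^2\,ds\lesssim X .$$

The weight in this integral is $\gtrsim\min(1,e^{L-s/2})$. For $s\le-L$, its second term is at least $1$. For $-L\le s\le2L$, its first term is $\gtrsim1$. For $s\ge2L$, its first term is $\gtrsim e^{-2(s-2L)/L}\ge e^{L-s/2}$, because $L\ge4$. Therefore
$$\sum_{k\ne0}\int\min\big(1,|k|e^{2L-r}\big)^{1/2}|z_k(r)|^2\,dr\lesssim X.\tag{18}$$

**Step 3: the sectors.** On an arc of length at most $\ell$,
$$\int_{\rm arc}|z|^2d\theta\lesssim\min(1,\ell)\,|z_0|^2+\sum_{k\ne0}\min(1,|k|\ell)^{1/2}|z_k|^2 .$$
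For the modes $|k|>1/\ell$, this is Parseval's identity. For the other nonzero modes, Cauchy–Schwarz gives
$$\ell\Big(\sum_{0<|k|\le1/\ell}|z_k|\Big)^2\lesssim\ell^{1/2}\sum_{0<|k|\le1/\ell}|k|^{1/2}|z_k|^2 .$$

Take $\ell=2Ce^{2L-r}$ and integrate in $r$. The nonzero modes contribute $O(X)$ by (18). The zero mode contributes $O(X)$ by (16), since $\min(1,\ell)\lesssim e^{-r/L}$. As $z=v$ for $r\ge r_0+3L$, this bounds the remaining mass in (12). ∎

## 6. Proof of Theorem 3

### Proof of (a)

Let $\lambda$ be large. Then $m_T\gtrsim1$ on the spectral window of $\Pi$. Since $T\le L$, finite propagation speed gives $Rm_T(P)=Rm_T(P)\mathbf 1_N$. Hence
$$R\,\Pi=\big(Rm_T(P)\big)\big(\mathbf 1_N\Pi\big)\big(m_T(P)^{-1}\Pi\big).$$
Using $m_T^2\lesssim m_T$, (9) and Proposition 6, we get
$$\|R\,\Pi\|_{2\to q}^2\lesssim\frac{\lambda^{2\mu_\gamma(q)}}T\cdot\frac{\varepsilon L}\lambda\lesssim\lambda^{2\mu_\gamma(q)}\,\frac\varepsilon\lambda .$$
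For bounded $\lambda$, the same bound follows from (5) and Proposition 6.

The interval $[\lambda^2,(\lambda+\eta)^2]$ has length at most $3\lambda\eta$. Cut it into intervals of length at most $1$ and use the subadditivity of $[\,\cdot\,]_q$. ∎

### Proof of (b)

Let $\|f\|_2=1$, and suppose first that the $(-\Delta)$-spectrum of $f$ lies in $[\lambda^2,2\lambda^2)$. Put $u(t)=U(t)f$.

Kato's smoothing theorem [RS, Theorem XIII.25] states that, for a bounded operator $B$,
$$\int_{\mathbb R}\|BU(t)f\|_2^2\,dt\le2\pi\sup_J\frac{\|B\mathbf 1_J(-\Delta)\|^2}{|J|}\,\|f\|_2^2,$$
where $J$ runs over bounded open intervals. Take $B=\mathbf 1_N\mathbf 1_{[\lambda^2,2\lambda^2)}(-\Delta)$. The set $N$ increases with $\lambda$, so Proposition 6 and subadditivity give
$$\int_{\mathbb R}\|\mathbf 1_Nu(t)\|_2^2\,dt\lesssim L/\lambda.\tag{19}$$

Apply this also to $\lambda^{-2}\Delta f$. By (5), $\|Ru(t)\|_{L^3(\gamma)}$ is $O(\lambda^2)$ in both $L^2_t$ and $L^\infty_t$. Thus
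$$\|Ru\|_{L^3(\mathbb R\times\gamma)}\lesssim\lambda^2.\tag{20}$$
This suffices for bounded $\lambda$.

For large $\lambda$, we balance the logarithm in (19) against the logarithmic time in Theorem 2(b). This balance goes back to Burq, Guillarmou and Hassell [BGH]. Choose $\beta=1$ on $[1,\sqrt2]$, and use (10) with $\psi(\nu)=\beta(|\nu|)$. For $0\le t\le\tau$ and $s\in\mathbb R$, finite propagation speed gives
$$Ru(s+t)=RS_t^\flat(P)\,\mathbf 1_Nu(s)+RU(s)\,e_t(P)f .$$
By Theorem 2(b) and (5), $RS_t^\flat(P)$ maps $L^2(M)$ to $L^3([0,\tau]\times\gamma)$ with norm $O(1)$. By (20), for each $t$ the last term is $O(\lambda^{-\infty})$ in $L^3(\mathbb R_s\times\gamma)$.

Cube the identity, integrate over $\mathbb R_s\times\gamma$, and average over $t\in[0,\tau]$. Since $\|\mathbf 1_Nu(s)\|_2\le1$, (19) gives
$$\|Ru\|_{L^3(\mathbb R\times\gamma)}^3\lesssim\frac1\tau\int_{\mathbb R}\|\mathbf 1_Nu(s)\|_2^3\,ds+1\lesssim\frac L{\lambda\tau}+1\lesssim1 .$$

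Finally, we sum the bands as in [Z]. For general $f$, put $f_j=\mathbf 1_{[2^j,2^{j+1})}(-\Delta)f$. Here $j\ge0$, or $j\ge-2$ if the threshold is regular. The functions $RU(t)f_j$ have time frequencies in distinct dyadic intervals. The Littlewood–Paley inequality in $t$ and Minkowski's inequality give
$$\Big\|\sum_jRU(t)f_j\Big\|_3^2\lesssim\sum_j\|RU(t)f_j\|_3^2\lesssim\|f\|_2^2 .$$
This proves the first assertion. In the regular case the bands cover $[\frac14,\infty)$, and applying the bound to $\Pi_{\rm ac}f$ proves the second. ∎

**Remark.** Evenness enters only through Tao's bound in (11). Wang [W] has proved the same bound on negatively curved asymptotically hyperbolic surfaces without evenness. With that input, the proof above gives Theorem 3 for those surfaces too.
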